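\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\numberwithin{equation}{section}
\title[Two generators and four relations]
{A presentation with two generators and four relations for the mapping class group of a non-orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the mapping class group of a closed non-orientable surface of sufficiently large genus has a presentation with two generators and four relations. Neither number can be lowered. For a non-orientable surface of large genus $g$ with any number $n$ of boundary components, we show that the least numbers of generators and of relations are of order $1+n/g$ and $(1+n/g)^2$.
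\end{abstract}
\maketitle

\section{Introduction}

The known presentations for mapping class groups of orientable surfaces go back to Hatcher and Thurston \cite{HT}. Their method led to the explicit presentations of Wajnryb \cite{W1} and Gervais \cite{G}. Wajnryb \cite{W2} also showed that two generators suffice when the surface is closed.

Let $F_g^n$ be the non-orientable surface of genus $g$ with $n$ boundary components. Szepietowski \cite{Sz} applied a theorem of Brown \cite{Br} to the complex of curves and obtained a recursive presentation for $\M(F_g^n)$, built from the stabilizers of curves. Paris and Szepietowski \cite{PS} made it explicit for $n\le1$, Stukow \cite{St2} reduced their generating set, and Kobayashi and Omori \cite{KO} treated all $n$. For fixed $n$, these presentations have on the order of $g$ generators and $g^2$ relations. Two elements generate $\M(F_g^0)$ for $g\ge19$ by Altun\"oz, Pamuk and Y{\i}ld{\i}z \cite{APY}, and for $g\ge13$ by Aybak and Ozden \cite{AO}. We know of no earlier bound on the number of relations that is independent of $g$.

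Our main result, Theorem \ref{main}, is that for every sufficiently large $g$ the group $\M(F_g^0)$ has a presentation with {\it two generators and four relations}, and that no presentation has fewer of either. It is obtained by eliminating $h$ from
\begin{equation}\label{pres}
\langle\tau,h,a\mid h\tau^kh^{-1}=\tau^{k+1},\ [a,h]=1,\ [a,\tau a\tau^{-1}]=1,\ \tau^Ns=1,\ h=w\rangle,
\end{equation}
where $s$ and $w$ are suitable words and $w$ involves only $\tau$ and $a$. For arbitrary $n$ we show in Theorem \ref{size} that the least numbers of generators and relations are $1+n/g$ and $(1+n/g)^2$, up to absolute constant factors. We do not compute how large $g$ must be, and for $n\ge1$ we do not determine the exact minima.

The main device is to multiply together relators lying in commuting subgroups. This costs only a central extension, which second homology controls. Bridson \cite{Bri} used central extensions in a related way to shorten presentations of direct powers. The idea of deriving many commutation relations from one by means of a finite affine group comes from the work of Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL} on finite simple groups. The arc complex we use is a non-orientable version of the disordered arc complex of Harr, Vistrup and Wahl \cite{HVW}.

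Section \ref{defs} fixes notation. In Sections \ref{arcs} and \ref{sub} we describe how the mapping class group changes when a band or a disc is attached. Section \ref{bounded} contains the estimates for arbitrary $n$. In Section \ref{model} we construct an action of an affine group on the closed surface, and in Section \ref{gens} the element $a$. The main theorem is proved in Section \ref{final}.

\section{Basic definitions}\label{defs}

Surfaces are smooth and compact. The group $\M(W)$ consists of the isotopy classes of diffeomorphisms of $W$ fixing $\partial W$ pointwise. If $U\subseteq W$ is a subsurface, we also write $\M(U)$ for its image in $\M(W)$. For a union $c$ of curves and arcs, $W\sm c$ is $W$ cut along $c\cap W$. A Dehn twist about $c$ is denoted by $t_c$, and $\T(W)$ is the subgroup generated by all Dehn twists. If two two-sided curves $c,d$ meet once, we direct the twists so that $t_ct_dt_c=t_dt_ct_d$.

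A surface is {\it large} if it is connected and non-orientable of genus at least $g_0$. Here $g_0\ge13$ is an absolute constant for which Proposition \ref{simply} holds.

To {\it blow up} a point is to replace it by the projective line of tangent directions. This adds a crosscap and separates two curves crossing transversely at the point. A {\it crosscap transposition} is the half twist exchanging two crosscaps in a disc.

We use the following known facts.

\begin{itemize}
\item[(F1)] For genus at least $7$, the group $\T(W)$ is perfect and has index $2$ in $\M(W)$ \cite{St1}. So $H_1(\M(W))=\Z_2$. We call the elements of $\T(W)$ {\it even} and the others {\it odd}. Crosscap transpositions are odd.
\item[(F2)] $H_2(\M(F_g^n);\Z)=\Z_2^2$ for $g\ge13$ \cite{Wa,RW1}.
\item[(F3)] $\M(F_g^1)$ is finitely presented, and for $g\ge4$ it is generated by four elements. In the notation of \cite{PS} one may take $a_1$, $b$, $u_1$ and $u_1\cdots u_{g-1}$, since the last element conjugates $a_i,u_i$ to $a_{i+1},u_{i+1}$.
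\item[(F4)] If two connected non-orientable surfaces have the same Euler characteristic, then every diffeomorphism between their boundaries extends. This is the classification of surfaces together with boundary slides \cite{Sz}.
\end{itemize}

\section{The complex of arcs}\label{arcs}

Let $X$ be a connected non-orientable surface of genus $g$. Fix distinct points $z_0,z_1\in\partial X$ and an orientation of $\partial X$ at each. A {\it system} is a set of arcs from $z_0$ to $z_1$ which are disjoint except at their ends. Let $B(X)$ be the complex of isotopy classes of systems with connected complement. It is $(g-2)$-connected \cite[Theorem 3.2]{Wa}.

An arc is {\it compatible} if it has a normal orientation agreeing with the chosen ones at both ends. The arcs of a system are linearly ordered at $z_0$ and at $z_1$. Let $L(X)\subseteq B(X)$ consist of the systems of compatible arcs which have non-orientable complement and whose two orders are opposite. By (F4), $\M(X)$ acts transitively on the simplices of $L(X)$ of each dimension.

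We need one more complex. Let $b_0,b_1$ be the ends of an interval in $\partial X$. Consider systems of arcs from $b_0$ to $b_1$, each forming a one-sided loop with the interval, such that the complement is connected and non-orientable and the clockwise order at $b_0$ is the anticlockwise order at $b_1$. They form a complex $K(X)$, which is $(\lfloor\frac{g-1}{3}\rfloor-1)$-connected \cite[Theorem A.2]{RW2}. We always place the interval just before $z_0$. Cutting along a vertex of $K(X)$ removes a M\"obius strip next to $z_0$.

\begin{lemma}\label{follow}
Let $K$ be a simply connected complex and $L$ a space. For each simplex $\sigma$ of $K$ of dimension at most $2$ let $L_\sigma\subseteq L$ be non-empty and path connected, with $L_\rho\subseteq L_\sigma$ for $\sigma\subseteq\rho$. Assume that for each vertex $v$ all loops in $L_v$ are null-homotopic in $L$. Let $v_1,\dots,v_l$ be a closed edge path in $K$. Then any loop which runs successively through the $L_{v_j}$, passing from one to the next at a point of $L_{v_jv_{j+1}}$, is null-homotopic.
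\end{lemma}
\begin{proof}
The homotopy class of the loop depends only on the edge path. It is unchanged by deleting a backtrack. It is also unchanged by moving the path across a triangle $\rho$, since the transitions may then be made at one point of $L_\rho$.
\end{proof}

\begin{prop}\label{simply}
If $g$ exceeds an absolute constant, then $L(X)$ is simply connected.
\end{prop}
\begin{proof}
Call a subcomplex {\it $0$-trivial} if it lies in one component of $L(X)$, and {\it $1$-trivial} if its loops are null-homotopic in $L(X)$. We show that $L(X)$ is $i$-trivial, first for $i=0$ and then for $i=1$. All auxiliary surfaces below have genus at least $g$ minus an absolute constant. So their complexes $L$ are non-empty, and for $i=1$ we may assume that they are connected.

{\it Step 1.} Let $Y$ be $X$, or $X$ cut along a vertex of $K(X)$. Suppose that $L(Y\sm v)$ is $i$-trivial for all vertices $v$ of $K(Y)$. We claim that $L(Y)$ is $i$-trivial. For $i=0$, note that every vertex of $L(Y)$ lies in some $L(Y\sm v)$, that these subcomplexes meet for adjacent $v$, and that $K(Y)$ is connected. For $i=1$, take a closed edge path $\alpha_1,\dots,\alpha_l$ in $L(Y)$. Choose vertices $v_j$ of $K(Y\sm(\alpha_j\cup\alpha_{j+1}))$, and join $v_{j-1}$ to $v_j$ in $K(Y\sm\alpha_j)$. Lemma \ref{follow} applies to the resulting closed path, with $L_\sigma=L(Y\sm\sigma)$.

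{\it Step 2.} By two applications of Step 1, it suffices to show that $L(X_2)$ is $i$-trivial when $X\supset X_1\supset X_2$ are obtained by successive cuts along vertices of $K$. Let $M$ be the M\"obius strip removed from $X_1$. For a simplex $\sigma$ of $B(X_2)$, let $Y_\sigma$ be a regular neighborhood of the union of $\sigma$, $M$ and the boundary interval from $M$ to $z_0$. Then $X\sm Y_\sigma$ is connected. It is non-orientable because it contains the other M\"obius strip. Let $L_\sigma\subseteq L(X)$ be $L(X\sm Y_\sigma)$, formed from the arcs which come after $Y_\sigma$ at $z_0$ and before it at $z_1$.

For a vertex $\alpha$ of $B(X_2)$ define a vertex $\alpha^*\subset Y_\alpha$ of $L(X)$ as follows. If $\alpha$ is compatible then $\alpha^*=\alpha$. Otherwise $\alpha^*$ first passes through the crosscap of $M$ and then follows $\alpha$. The cone on $L_\alpha$ with apex $\alpha^*$ lies in $L(X)$.

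If $\alpha,\beta$ are adjacent in $B(X_2)$, then $\alpha^*,\beta^*$ have a common neighbor in $L_{\alpha\beta}$. This settles $i=0$. If $\alpha,\beta$ are adjacent in $L(X_2)$, they span a triangle with this neighbor. So every loop in $L(X_2)$ is homotopic to a loop as in Lemma \ref{follow} with $K=B(X_2)$. This settles $i=1$.
\end{proof}

Let $X=W\cup b$ be obtained from a large surface $W$ by attaching a band $b$ with cocore $\alpha$. A two-sided curve $c\subset X$ is {\it admissible} if it crosses $\alpha$ once and $W\sm c$ is connected and non-orientable. A two-sided curve $d\subset W$ is {\it dual} to $c$ if it meets $c$ once and $W\sm(c\cup d)$ is connected and non-orientable. Such curves always exist.

\begin{theorem}\label{band}
The group $\M(W\cup b)$ is obtained from $\M(W)$ by adding the generator $t_c$ and the relations
$$t_ct_dt_c=t_dt_ct_d,\qquad [t_c,f]=1\quad\text{for }f\in\M(W\sm c).$$
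\end{theorem}
\begin{proof}
Let $z_0,z_1$ be the ends of $\alpha$, oriented so that $\alpha$ is compatible. Put $\alpha_1=t_c(\alpha)$ and $\alpha_2=t_d(\alpha_1)$. The arc $\alpha_1$ leaves $z_0$ on one side of $\alpha$ and reaches $z_1$ on the other. So $(\alpha,\alpha_1)$ is an edge of $L(X)$, with complement $W\sm c$. Also
$$(\alpha,\alpha_2)=t_d(\alpha,\alpha_1),\qquad(\alpha_1,\alpha_2)=t_ct_d(\alpha,\alpha_1),$$
and the three arcs form a triangle with complement $W\sm(c\cup d)$.

The action on $L(X)$ preserves the order of the vertices of each simplex, and has one orbit of vertices, edges and triangles. Brown's theorem (\cite{Br}, see also \cite[Section 6]{Sz}) therefore presents $\M(X)$ by the vertex stabilizer, one generator for the edge, the relations conjugating the edge stabilizer, and one relation for the triangle. The vertex stabilizer is $\M(W)$ and the new generator is $t_c$. It centralizes the edge stabilizer $\M(W\sm c)$. The triangle gives $(t_dt_c)^{-1}t_ct_dt_c=t_d$.
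\end{proof}

\section{A few results about subsurfaces}\label{sub}

\begin{lemma}\label{cap}
Let $\widehat W$ be obtained by gluing a disc to a boundary circle of a large surface $W$. Then $\M(W)\to\M(\widehat W)$ is onto, and its kernel is normally generated by two elements. If $U\subseteq W$ is large and contains that circle, they may be taken from the kernel of $\M(U)\to\M(\widehat U)$.
\end{lemma}
\begin{proof}
By the capping and Birman sequences \cite[Section 2]{PS}, the map is onto. Its kernel, modulo the boundary twist, is the group $\pi_1^+(\widehat W)$ of two-sided loops, acting by point pushing. Call a loop {\it standard} if it is simple and two-sided, with connected non-orientable complement. By (F4) all standard loops are equivalent under $\M(W)$, and $\widehat U$ contains one. So it suffices to show that they generate $\pi_1^+$.

They generate a normal subgroup of $\pi_1(\widehat W)$, because point pushing preserves the set of standard loops. Take the usual generators $x_1,\dots,x_g$ through the crosscaps and $y_l$ around the holes. The loops $x_ix_j$ for $i<j$ and $x_{g-1}x_gy_l$ are standard. Hence the quotient has order at most $2$.
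\end{proof}

\begin{lemma}\label{union}
\begin{itemize}
\item[(i)] In Theorem \ref{band}, $\T(W\cup b)$ is generated by $\T(W)$ and $t_c$.
\item[(ii)] If subsurfaces $U$, $U'$ and $U\cap U'$ are large, then $\M(U)$ and $\M(U')$ generate $\M(U\cup U')$. The same holds for $\T$.
\item[(iii)] If $U\subseteq W$ are large, then $\T(U)$ normally generates $\T(W)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A crosscap transposition in $W\sm c$ normalizes $\langle\T(W),t_c\rangle$, and its square lies in this subgroup. So the subgroup has index at most $2$ in $\M(W\cup b)$.

(ii) Build $U'$ from $U\cap U'$ by attaching bands and discs, and attach the same pieces to $U$. Each band has an admissible curve inside $U'$. Apply Theorem \ref{band}, part (i) and Lemma \ref{cap}.

(iii) In the same way, $\T(W)$ is generated by $\T(U)$ and twists about curves with connected non-orientable complement. Up to inversion these twists are conjugate in $\M(W)$, by (F4). They are also conjugate in $\T(W)$, since each commutes with an odd element. One of them lies in $\T(U)$.
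\end{proof}

\section{The size of a presentation}\label{bounded}

We first show that many bands can be attached at the price of one.

\begin{prop}\label{many}
Let $U_1,\dots,U_l$ be disjoint large subsurfaces of a large surface $W$. Let $X$ be obtained from $W$ by attaching one band $b_i$ to each $U_i$. Take admissible curves $c_i\subset U_i\cup b_i$ and dual curves $d_i\subset U_i$ with $U_i\sm(c_i\cup d_i)$ large. Put
$$W_0=W\sm\bigcup c_i,\qquad y=\prod t_{d_i}.$$
Then $\M(X)$ is obtained from $\M(W)$ by adding the generator $x=\prod t_{c_i}$ and the relations $xyx=yxy$ and $[x,\M(W_0)]=1$.
\end{prop}
\begin{proof}
The relations hold in $\M(X)$. We work in the group $\Gamma$ which they define, and write ${}^fA=fAf^{-1}$. Put
$$M_i=\M(U_i),\qquad N_i=\M(U_i\sm c_i),\qquad A_i=\langle M_i,{}^xM_i\rangle.$$
By Theorem \ref{band}, $M_i$ is generated by $N_i$ and $t_{d_i}$. Some twist in $N_i$ satisfies the braid relation with $t_{d_i}$. Hence
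$$M_i=\langle N_i,{}^yN_i\rangle=\langle N_i,{}^{y^{-1}}N_i\rangle.$$
Now ${}^{yx}N_j={}^yN_j\subseteq M_j$ and ${}^{yxy}N_j={}^{xyx}N_j={}^{xy}N_j\subseteq{}^xM_j$. So ${}^yA_j\subseteq A_j$. For $i\ne j$ the group $N_i$ commutes with $A_j$, hence with ${}^yA_j$. Thus ${}^{y^{-1}}N_i$ commutes with $A_j$, and so does $M_i$. By symmetry ${}^xM_i$ commutes with $M_j$, and it clearly commutes with ${}^xM_j$. Therefore the groups $A_i$ commute pairwise.

Let $x_i=t_{d_i}xt_{d_i}x^{-1}t_{d_i}^{-1}\in A_i$, which maps to $t_{c_i}$. Then
$$\prod x_i=yxyx^{-1}y^{-1}=x.$$
Consequently $x_i$ and $x$ act in the same way on $A_i$. So $x_i$ commutes with $N_i$ and satisfies the braid relation with $t_{d_i}$. It also commutes with $A_j$ for $j\ne i$, and by its definition with $\M(W_0\sm d_i)$.

By Lemma \ref{union} and Theorem \ref{band}, the group $\M((W\cup b_1\cup\dots\cup b_{i-1})\sm c_i)$ is generated by $N_i$, $\M(W_0\sm d_i)$, the $M_j$ with $j\ne i$, and the $t_{c_j}$ with $j<i$. So Theorem \ref{band} gives, one band at a time, a homomorphism $\M(X)\to\Gamma$ with $t_{c_i}\mapsto x_i$. It is onto and is a section of $\Gamma\to\M(X)$.
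\end{proof}

\begin{theorem}\label{size}
There are positive constants $c,C,g_2$ with the following property. For all $g\ge g_2$ and $n\ge0$, the group $\M(F_g^n)$ has a presentation with at most $C(1+n/g)$ generators and at most $C(1+n/g)^2$ relations. Every presentation has at least $c(1+n/g)$ generators and at least $c(1+n/g)^2$ relations.
\end{theorem}
\begin{proof}
Put $g_1=g_0+4$. A surface of genus $g\ge g_1$ with boundary contains $\lfloor g/g_1\rfloor\ge g/(2g_1)$ disjoint copies of $F_{g_1}^1$, each meeting the boundary in an arc. One application of Proposition \ref{many}, which we call a {\it round}, can therefore add any number up to $\lfloor g/g_1\rfloor$ of crosscaps or of boundary components. By (F3), $\M(F_g^n)$ has $O(1+n/g)$ generators for $g\ge g_1$ and $n\ge1$. Apply this to $W_0$, whose genus is at least $g/2$. We find that for $g\ge2g_1$ a round costs one generator and $O(1+n/g)$ relations.

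{\it The case $n=1$.} Let $\rho(g)$ be the least number of relators for $\M(F_g^1)$ on four generators. Let $g'=\lfloor g/2\rfloor\ge2g_1$. Write $\M(F_{g'}^1)=A/R$, where $A$ is free of rank $4$ and $R$ is normally generated by $r_1,\dots,r_{2l}$, with $l=\lceil\rho(g')/2\rceil$.

Boundedly many rounds lead from $F_{g'}^1$ to $F_g^1$. So $\M(F_g^1)$ has a presentation consisting of $A$, the $r_i$, and boundedly many further generators and relators. Let $\gamma$ be a word representing a diffeomorphism which moves $F_{g'}^1$ off itself. Replace the $r_i$ by the following relators, all of which hold in $\M(F_g^1)$:
\begin{itemize}
\item the $16$ commutators of the generators of $A$ with those of $\gamma A\gamma^{-1}$;
\item the $l$ products $r_i\gamma r_{l+i}\gamma^{-1}$;
\item six elements of $R$ generating $R/[A,R]$, which is $\Z^4\oplus\Z_2^2$ by Hopf's formula, (F1) and (F2).
\end{itemize}
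The first two families make every $r_i$ commute with $A$, so they kill $[A,R]$. The third then kills $R$. Thus the group is unchanged. Returning to four generators by Tietze transformations adds at most four relators. Hence $\rho(g)\le\rho(g')/2+O(1)$, and $\rho$ is bounded.

The case $n=0$ now follows from Lemma \ref{cap}. The case $n>1$ follows by $O(1+n/g)$ further rounds.

{\it Lower bounds.} We may assume $n\ge3$. Put $G=\M(F_g^n)$ and $V=H_1(F_g^0;\Z_2)$, so that $\dim V=g$. For $i<n$ let $\gamma_i$ be an arc from the $n$-th boundary circle to the $i$-th. Then $\xi_i(f)=[f(\gamma_i)+\gamma_i]$ is a cocycle $G\to V$. Pushing the $j$-th circle, $j<n$, along a two-sided simple loop $\lambda$ acts trivially on $V$, and $\xi_i$ takes the value $\delta_{ij}[\lambda]$ on this push. So the $\xi_i$ are independent.

For $i<j$, push the $i$-th and $j$-th circles along disjoint non-separating two-sided loops. The two pushes commute. Among the classes $\xi_k\cup\xi_l\in H^2(G;V\otimes V)$ with $k<l$, only $\xi_i\cup\xi_j$ is non-zero on the resulting $\Z^2$. So these classes are independent too. A presentation with $d$ generators and $r$ relators therefore has $dg\ge n-1$ and $rg^2\ge\binom{n-1}{2}$. Since $d,r\ge1$, the lower bounds follow.
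\end{proof}

\section{A symmetric model of the closed surface}\label{model}

Choose primes $3<p<q$, both congruent to $3$ modulo $4$, with $q\equiv2$ modulo $p(p-1)/2$. Dirichlet's theorem allows this with $p$ as large as we wish. From now on, {\it bounded} and $O(\cdot)$ refer to constants independent of $p$, $q$ and $g$.

\subsection{The affine group}
Put $N=pq$, and let $H$ be the group of units of $\Z_N$ which are squares modulo $p$. It is cyclic of order $m=(p-1)(q-1)/2$. Here $m/2$ is odd and prime to $N$, and every unit lies in $H$ or $-H$. Let $Q=\Z_N\rtimes H$ act affinely on $\Z_N$. It is generated by $\tau(x)=x+1$ and $h(x)=\kappa x$, where $\kappa$ generates $H$. Let $\iota=h^{m/2}$ be the involution in $H$.

We view $x\in\Z_N$ as the edge of a complete bipartite graph which joins the {\it row} $x\bmod p$ to the {\it column} $x\bmod q$. Two edges are disjoint if and only if their difference is a unit. The group $Q$ is transitive on edges and on {\it squares}, that is, $4$-cycles. Any two edges lie in a common square.

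Let $v_1$ be row $0$ and $v_2$ column $0$. The sets of edges at these vertices are $E_1=p\Z_N$ and $E_2=q\Z_N$. The stabilizer of $v_i$ is $Q_i=E_i\rtimes H$. The kernel $H_i$ of its action on $E_i$ lies in $H$ and is central in $Q_i$. We have $H_1\cap H_2=1$ and $\iota\in H_2$.

\subsection{The surface}
For $i=1,2$, let $P_i$ be a regular branched cover of an annulus, with deck group $Q_i$ and trivial monodromy around both boundary circles. We take the branch points in pairs with inverse monodromies. We include pairs corresponding to generators of $Q_i$, and for $i=1$ two further pairs with monodromy $\iota$.

Let $D_1\subset P_1$ be a component, with stabilizer $\Theta_1=\langle\iota\rangle$, of the preimage of a disc containing three of these last four branch points. Let $D_2\subset P_2$ be a small disc, with stabilizer $\Theta_2=1$. The spaces $Q\times_{Q_i}P_i$ consist of one piece $P_v$ for every vertex $v$, where $P_{v_i}=P_i$. We call the translates $\gamma D_i$ {\it sites}, and say that $\gamma D_i$ is {\it owned} by the edge $\gamma(0)$.

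The boundary circles of the pieces form four free $Q$-orbits. Glue a four-holed sphere to representatives of these orbits lying in $P_1,P_2,\tau P_1,\tau P_2$, and extend the gluing $Q$-equivariantly. This gives a closed connected surface $F$ with an action of $Q$. We call the four-holed spheres {\it hubs}. Each hub lies over a square. Choose in the hubs, equivariantly, four disjoint bands joining consecutive boundary circles, one over each edge of the square. Removing any three of these bands from a hub leaves a disc.

We now blow up some $Q$-orbits, without changing notation. First blow up the orbit of the first of the three fixed points of $\iota$ in $D_1$. We never blow up the second, and we may or may not blow up the third. This choice changes $\chi(F)$ by the odd number $|Q|/2$.

An extra pair of branch points of order $d$ changes $\chi(F)$ by $2|Q|/d$ modulo $|Q|$. The orders $p$, $q$ and $m/2$ are available. They are pairwise coprime with product $|Q|/2$. Hence we can give $\chi(F)$ any prescribed residue modulo $|Q|$. All later blow-ups are at free orbits and preserve this residue.

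For an edge $e$ with ends $v,v'$, let $S_e$ be the union of $P_v$, $P_{v'}$ and all bands over $e$. Disjoint edges give disjoint surfaces. For a square $\Box$, let $S_\Box$ be the union of its four surfaces $S_e$ and the hubs over $\Box$. For a vertex $v$ put $S_v=P_v$.

The bands of $S_0$ form four free $H$-orbits. For each orbit choose an arc in $S_0$ from $D_1$ to $D_2$ which crosses just one band, belonging to that orbit. Choose also an arc in $P_i$ from $D_i$ to $hD_i$, for $i=1,2$. We take these six arcs with interiors missing all sites and all points with non-trivial stabilizer, and with their $Q$-translates in general position. Blow up all crossings of the translates.

Let $P_0$ be a regular neighborhood of the $H$-orbit of the union of $D_1$, $D_2$ and the six arcs, and put $Q_0=H$. Then:
\begin{itemize}
\item the surfaces $\tau^xP_0$, for $x\in\Z_N$, are pairwise disjoint;
\item $P_0$ contains the sites owned by $0$ and misses all others;
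\item $P_0\cap P_1$ and $P_0\cap P_2$ are connected, and $S_0=P_0\cup P_1\cup P_2$ up to isotopy.
\end{itemize}

Finally, blow up very many free orbits in each of the two families of sites. Every sufficiently large genus $g$ is obtained in this way. We may assume that the sites are large and that each site, and each $S_\sigma$, has genus exceeding both $g_2$ and its number of boundary circles. By Theorem \ref{size} their mapping class groups have presentations of bounded size.

\begin{lemma}\label{psi}
Suppose that enough free orbits have been blown up in the sites. Then for $i=0,1,2$ there are an even diffeomorphism $\psi_i$ of $P_i$ commuting with $Q_i$, and a connected graph whose vertices are the sites in $P_i$, such that:
\begin{itemize}
\item[(i)] for each ordered pair of adjacent sites $D,D'$, some large $U\subset D$ has $\psi_i(U)\subset D'$;
\item[(ii)] the groups $\T(D)$ and $\T(\psi_iD)$, over all sites $D\subset P_i$, generate $\T(P_i)$.
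\end{itemize}
\end{lemma}
\begin{proof}
Two choices of the same number of free orbits in a family of sites differ by an equivariant diffeomorphism supported in the sites. Extra blow-ups away from the curves and subsurfaces used below do no harm. So we may treat each $i$ separately and blow up finitely many free orbits of our choice.

In $P_i/Q_i$ choose disjoint arcs with ends on the images of the sites, cutting the rest of the quotient into boundary collars and discs with at most one branch point. Their lifts thicken to freely permuted strips joining the sites. This defines the graph. The surface $P_i$ is obtained from the sites and strips by adding discs and collars.

Choose a spanning tree, not necessarily invariant, and let $W$ be the union of the sites and the strips of the tree. For every other strip $\beta$ choose a curve $c_\beta\subset W\cup\beta$ crossing $\beta$ once and missing the points with non-trivial stabilizer. Put all $Q_i$-translates of these curves in general position, with crossings only inside sites, and blow up the crossings. The translates become simple and disjoint.

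Next blow up the orbits of a point of $c_\beta$ in a site and of a nearby point. The two new crosscaps carry a two-sided curve $d_\beta$ in that site which meets $c_\beta$ once and misses all the other translates. Blowing up one more orbit if necessary, we make $c_\beta$ two-sided. With a further crosscap in the site, $c_\beta$ is admissible for $\beta$.

Along each strip, with ends on $D$ and $D'$, lay a narrow disc reaching slightly into both sites. Blow up $2g_0$ points at each of its ends, and call the result a {\it bridge}. Some even mapping class of the bridge takes a subsurface of its $D$-end onto a subsurface which runs along the strip and meets each of $D,D'$ in a disc with $g_0$ crosscaps. Lay two bridges along each strip, one for each direction. Do this equivariantly, keeping the bridges disjoint from each other and from the translates of the $c_\beta$ and $d_\beta$.

Let $\psi_i$ be the product of these mapping classes of the bridges and of all $Q_i$-conjugates of the twists $t_{c_\beta}$. Then (i) is clear. By Lemma \ref{union}(ii), the group generated in (ii) contains $\T(W)$. It contains the twists about $d_\beta$ and $\psi_i(d_\beta)=t_{c_\beta}(d_\beta)$, and hence $t_{c_\beta}$ by the braid relation. Lemmas \ref{union}(i) and \ref{cap} finish the proof.
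\end{proof}

\section{The generators}\label{gens}

Put $G=\M(F)$. For $i=1,2$, let $\mathcal S_i$ be a generating set of $\T(D_i)$ of bounded size, containing $1$ and invariant under conjugation by $\Theta_i$.

\begin{lemma}\label{random}
For $p$ large and $i=1,2$, there are a $\Theta_i$-equivariant map $f_i\colon E_i\sm\{0\}\to\mathcal S_i$ and three disjoint subsets of $E_i\sm\{0\}$, each of size $O(\log|E_i|)$, with the following property. Let $s\in\mathcal S_i$, and let $\gamma,\gamma'\in Q_i$ be such that $\gamma D_i$ and $\gamma'D_i$ lie in different $H_i$-orbits. Then each of the three subsets contains an $x$ with $\gamma^{-1}x\ne0\ne\gamma'^{-1}x$ and
$$f_i(\gamma^{-1}x)=s,\qquad f_i(\gamma'^{-1}x)=1.$$
\end{lemma}
\begin{proof}
Fix three disjoint subsets of size $\lambda$. Choose the values of $f_i$ uniformly and independently on representatives of the $\Theta_i$-orbits. Two distinct affine maps of $E_i$ agree in at most one point. So for all but four values of $x$, the orbits $\Theta_i\gamma^{-1}x$ and $\Theta_i\gamma'^{-1}x$ are distinct and non-zero. Each orbit occurs for at most four values of $x$. Hence each subset has at least $(\lambda-4)/7$ elements giving pairwise disjoint pairs of orbits.

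A given requirement thus fails with probability at most $(1-|\mathcal S_i|^{-2})^{(\lambda-4)/7}$. There are at most $3|\mathcal S_i||E_i|^4$ requirements, so $\lambda=O(\log|E_i|)$ suffices.
\end{proof}

Let $I$ be the union of $\{0\}$ and the six subsets. It meets $O(\log p)$ rows and $O(\log q)$ columns.

Put $f_2(0)=1$. Let $f_1(0)$ be a diffeomorphism of $D_1$ commuting with $\iota$, to be chosen in Lemma \ref{homology}. Let $\varphi$ be equal to $\gamma f_i(\gamma^{-1}0)\gamma^{-1}$ on each site $\gamma D_i$ with $\gamma\in Q_i$, and to the identity elsewhere. It is well defined and commutes with $H$. Define
$$a=\psi_1\psi_2\psi_0\varphi\in\M(S_0),\qquad a_x=\tau^xa\tau^{-x}\in\M(S_x).$$
Then $a$ commutes with $h$ and with $a_1$, and $\gamma a_x\gamma^{-1}=a_{\gamma(x)}$ for $\gamma\in Q$.

\begin{prop}\label{generate}
For any choice of $f_1(0)$, the subgroup $K=\langle a_x\mid x\in I\rangle$ of $G$ contains $\T(S_0)$.
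\end{prop}
\begin{proof}
Let $i\in\{1,2\}$. The group $H_i$ permutes the sites in $P_i$ freely and preserves their owners. For such a site $D$ put
$$\Delta(D)=\Big\{\prod_{\eta\in H_i}\eta f\eta^{-1}\ \Big|\ f\in\T(D)\Big\}.$$

{\it Step 1: $K$ contains every $\Delta(D)$.} Let $J\subset E_i$ be one of the three subsets, and put $Z_J=\bigcup_{x\in J}\tau^x(P_0\cup P_{3-i})$. The three surfaces $Z_J$ are pairwise disjoint.

For $x,x'\in J$ the factor $\psi_i$ cancels in $a_{x'}^{-1}a_x$, because it commutes with $Q_i$. So this element is supported in the disjoint union of $Z_J$ and the sites of $P_i$ not owned by members of $J$. On such a site $\gamma D_i$ it equals
$$\gamma f_i(\gamma^{-1}x')^{-1}f_i(\gamma^{-1}x)\gamma^{-1}.$$
Forgetting $Z_J$, these elements generate a subgroup of the direct product of the groups $\Delta(D)$, with one factor for each $H_i$-orbit of such sites. By Lemma \ref{random} this subgroup maps onto every pair of factors. Since the factors are perfect, iterated commutators show that it is the whole product.

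Thus, if $D$ is not owned by a member of $J$, every element of $\Delta(D)$ lies in $K$ up to a factor supported in $Z_J$. Each $D$ has this property for two of the three sets $J$. Taking commutators gives $\Delta(D)\subseteq K$.

{\it Step 2.} Call a site $D$ {\it good} if $\T(D)\subseteq K$. By Step 1, $K\cap\T(D)$ is normal in $\T(D)$. So by Lemma \ref{union}(iii), $D$ is good as soon as $\T(U)\subseteq K$ for some large $U\subset D$.

Let $D\subset P_i$ be good, and let $x\in I\cap E_i$ not own $D$. Then $a_x(D)=\psi_i(D)$, so $\T(\psi_iD)\subseteq K$. By Lemma \ref{psi}, one good site in $P_i$ therefore gives $\T(P_i)\subseteq K$.

{\it Step 3: both $P_1$ and $P_2$ contain a good site.} In the graph for $P_0$ there are adjacent sites $D\subset P_1$ and $D'\subset P_2$. Take a large $U\subset D$ with $\psi_0(U)\subset D'$, and take $0\ne x\in I\cap E_2$. The element
$$a_x^{-1}a_0=(\tau^x\psi_1\psi_0\varphi\tau^{-x})^{-1}\psi_1\psi_0\varphi$$
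maps $\eta\varphi^{-1}(U)$ into $\eta D'$ for every $\eta\in H$. Let $U'\subset D'$ be the image of $\varphi^{-1}(U)$.

Conjugating suitable elements of $\Delta(D)$, we obtain elements of $K$ supported in $H_1D'$ with arbitrary component in $\T(U')$ on $D'$. The orbits $H_1D'$ and $H_2D'$ have only the site $D'$ in common. So commutators with $\Delta(D')$ give $\T(U')\subseteq K$, and $D'$ is good.

Now take a large $U\subset D'$ with $\psi_0(U)\subset D$, and $0\ne x\in I\cap E_1$. Then $a_x^{-1}a_0$ maps $\varphi^{-1}(U)\subset D'$ into $D$. So $D$ is good too.

{\it Step 4.} We now have $\T(P_1),\T(P_2)\subseteq K$. Hence $\psi_1,\psi_2\in K$, and so $\psi_0\varphi\in K$. This element maps each site $D\subset P_0$ onto $\psi_0(D)$. Lemma \ref{psi}(ii) gives $\T(P_0)\subseteq K$, and Lemma \ref{union}(ii) gives $\T(S_0)\subseteq K$.
\end{proof}

For commuting $f,f'\in G$, let $\{f,f'\}\in H_2(G)$ be the image of the fundamental class of $\Z^2$. It is additive in each variable.

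\begin{lemma}\label{homology}
One can choose $f_1(0)$ so that $a$ is odd and the classes $\{a,a_1\}$ and $\{a,h\}$ generate $H_2(G)$.
\end{lemma}
\begin{proof}
The identity component of $\mathrm{Diff}(F)$ is contractible \cite{Gr}. So a class in $H_2(G)$ determines, up to bordism, an $F$-bundle $E$ over a closed oriented surface. The number $w_1(E)^4[E]$ defines a homomorphism $\omega\colon H_2(G)\to\Z_2$.

Suppose that $a$ is odd. By additivity and (F1), $\{a,a_1\}=\{u,u'\}$ for crosscap transpositions $u,u'$ supported in disjoint one-holed Klein bottles. They act on $H_1(F;\R)$ as commuting reflections with different $(-1)$-eigenlines. The associated flat bundle over the torus has $w_2\ne0$, so $\{u,u'\}\ne0$.

On the other hand, cut $E$ along the boundaries of the two Klein bottles, where the fibers can be oriented. This writes $w_1(E)$ as a sum of three classes, each pulled back from a complex of dimension at most $3$. Hence $\omega\{u,u'\}=0$. By (F2), it remains to make $a$ odd with $\omega\{a,h\}=1$.

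Let $f$ be a diffeomorphism commuting with $H$ and preserving every circle fixed by $\iota$. These circles come from blow-ups, so they are one-sided. We claim that
\begin{equation}\label{ovals}
\omega\{f,h\}=\#\{\text{fixed circles of $\iota$ reversed by $f$}\}\pmod2.
\end{equation}
Since $m/2$ is odd, $\{f,h\}=\{f,\iota\}$. The total space for this class is $E=(M_f\times S^1)/\Z_2$, where $M_f$ is the mapping torus and $\Z_2$ acts by $(\iota,-1)$. Following Conner and Floyd \cite{CF}, remove a neighborhood of the fixed set from $M_f\times D^2$ and divide by $\Z_2$. This is a bordism from $E$ to the union of the projective bundles $\R P(\nu\oplus\R^2)$, where $\nu$ runs over the normal bundles of the fixed components $\Sigma\subset M_f$.

If $\Sigma$ is a circle, then $w_1$ of the projective bundle is pulled back from $\Sigma$, and the contribution is $0$. If $\Sigma$ is a surface, then $w_1$ is the tautological class $z$ plus a class from $\Sigma$, and $z^3=w_1(\nu)z^2$. The contribution is
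$$w_1(\nu)^2[\Sigma]=w_1(\nu)w_1(\Sigma)[\Sigma].$$
This is $0$ for a torus. For a Klein bottle it is the value of $w_1(\nu)$ on the fiber circle, which is $1$. This proves (\ref{ovals}).

We construct two diffeomorphisms of $D_1$ commuting with $\iota$. Let $u_0$ be the transposition of two crosscaps exchanged by $\iota$ in a small disc around the second fixed point. It is odd and reverses no fixed circle.

For the other, undo the blow-ups at the fixed points and pass to $D_1/\iota$. Slide a disc containing the first two branch points along a one-sided loop, so that it returns by a reflection fixing both points. The boundary of this disc has trivial monodromy. So the slide lifts to a diffeomorphism $y_0$ which is the identity on $\partial D_1$ and commutes with $\iota$. It is a reflection at the first fixed point and is $1$ or $\iota$ near the third. After the blow-ups it therefore reverses exactly one fixed circle.

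Replacing $f_1(0)=1$ by $y_0^\varepsilon u_0^{\varepsilon'}$ multiplies $a$ by $y^\varepsilon u^{\varepsilon'}$. Here $y$ and $u$ are the products of the $m/2$ conjugates of $y_0$ and $u_0$ under $H$. By (\ref{ovals}), $\omega\{y,h\}=1$ and $\omega\{u,h\}=0$, and $u$ is odd. Choose $\varepsilon$ to get $\omega\{a,h\}=1$, and then $\varepsilon'$ to make $a$ odd.
\end{proof}

We fix such a choice. By Proposition \ref{generate}, $K$ now contains $\M(S_0)$.

\section{The presentation for $\M(F)$}\label{final}

Let $\mathcal F$ be the free group on letters $A_x$, $x\in\Z_N$, which $Q$ permutes. The homomorphism $\pi\colon\mathcal F\to G$ with $A_x\mapsto a_x$ is $Q$-equivariant. By a {\it cell} we mean a vertex, an edge or a square.

\begin{lemma}\label{local}
There are boundedly many elements $r_1,\dots,r_l\in\ker\pi$, whose letters lie in $O(\log p)$ rows and $O(\log q)$ columns, with the following properties. The exponent sum of $r_1$ is $2$. If $\widetilde G$ is the quotient of $\mathcal F$ by all $Q$-translates of the $r_j$, then for all cells $\sigma$ there are homomorphisms $\theta_\sigma\colon\M(S_\sigma)\to\widetilde G$ such that:
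\begin{itemize}
\item they are compatible with inclusions of cells;
\item $\pi\theta_\sigma$ is the natural map to $G$;
\item $\theta_x(a_x)=A_x$ for every edge $x$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $\M(S_\Box)$ is generated by its four groups $\M(S_e)$. Indeed, take the union of three of the $S_e$, fill in the hubs over $\Box$, and add the fourth, using Lemmas \ref{union}(ii) and \ref{cap}. So for every cell $\sigma$, the image of $\M(S_\sigma)$ in $G$ lies in the group generated by the $a_x$ with $x$ in at most four translates of $I$.

There are four orbits of cells. For a representative $\sigma$ of each, take a presentation of $\M(S_\sigma)$ of bounded size. Define $\theta_\sigma$ on its generators by words in those letters having the correct images in $G$. Impose the following relations.
\begin{enumerate}
\item The defining relations of $\M(S_\sigma)$.
\item $\gamma\cdot\theta_\sigma(f)=\theta_\sigma(\gamma f\gamma^{-1})$, for the generators $f$ and for two generators $\gamma$ of the stabilizer of $\sigma$ in $Q$. (Subgroups of $Q$ are metacyclic.) Equivariance now defines $\theta_\sigma$ for all cells.
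\item Compatibility on generators, for one representative of each of the at most six orbits of incident vertex--edge and edge--square pairs.
\item $\theta_0(a)=A_0$.
\end{enumerate}
Finally, $a^2$ is a product of commutators in $K$ by (F1). This gives $r_1$. The list is bounded, and each relator involves boundedly many translates of $I$.
\end{proof}

\begin{prop}\label{section}
There is a homomorphism $\Phi\colon G\to\widetilde G$ with $\pi\Phi=\mathrm{id}$ whose image contains $A_x$ for all $x\in E_1\cup E_2\cup\{1,-1\}$.
\end{prop}
\begin{proof}
We define $\Phi$ on $\M(W)$ for an increasing sequence of subsurfaces $W$ ending with $F$. Call $U\subseteq W\cap S_e$ {\it local} if $\Phi=\theta_e$ on $\M(U)$. We use two ways of extending $\Phi$.

(a) {\it Bands.} Let $V\subseteq S_e$ be large and local. Let $b\subset S_e$ be a band attached to $\partial W$ along $V$, and let $c\subset V\cup b$ be admissible. Suppose that $\M(W\sm c)$ is generated by groups $\M(U)$ with $U$ local and disjoint from $c$. If $U\subseteq S_f$, then $\M(U)$ commutes with $t_c$ in $\M(S_\Box)$, for a square $\Box$ containing $e$ and $f$. So $\theta_e(t_c)$ commutes with $\Phi(\M(W\sm c))$. It also satisfies the braid relation with $\Phi(t_d)$, for a dual curve $d\subset V$. By Theorem \ref{band}, $\Phi$ extends to $W\cup b$, and $V\cup b$ is local.

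(b) {\it Discs.} Let a circle of $\partial W$ bound a disc in a hub over $\Box$. Suppose that it lies in a large $U\subseteq W\cap S_\Box$ with $\Phi=\theta_\Box$ on $\M(U)$. By Lemma \ref{cap}, $\Phi$ descends to the capped surface, and agrees with $\theta_\Box$ on the capped $U$.

{\it Stage 1.} The edges of $\mathcal E=E_1\cup E_2$ form a spanning tree. Start with $W=S_0$ and $\Phi=\theta_0$, and add the other $S_e$, $e\in\mathcal E$, in turn. Each meets the previous union in one piece $P_v$, and is built from $P_v$ by attaching bands. Let $V$ be the part of $S_e$ built so far. For the next band choose $c$ meeting $P_v$ in a single arc, with $P_v\sm c$ large. By Lemma \ref{union}(ii), $\M(W\sm c)$ is generated by $\M(V\sm c)$ and the groups $\M(S_f\sm c)$ for the earlier edges $f$. So (a) applies. At the end, $S_e$ is local for all $e\in\mathcal E$.

{\it Stage 2.} Each edge $e\notin\mathcal E$ lies in a unique square $\Box_e$ containing the edge $0$, and the other three edges of $\Box_e$ belong to $\mathcal E$. Fill in the hubs over these squares by (b), taking for $U$ the union of the three corresponding surfaces $S_f$. Let $V_e$ be the union of the two vertex pieces of $e$ and the bands over $e$ in the hubs over $\Box_e$. Then $V_e$ is large and local.

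{\it Stage 3.} Every other square has either four edges outside $\mathcal E$, or two adjacent ones. The edges $1$ and $-1$ are disjoint. So in each remaining hub we can choose a band, to be omitted, over an edge outside $\mathcal E\cup\{1,-1\}$.

Attach all the other missing bands one at a time, adding each band over $e$ to $V_e$. For such a band, let $c$ return through one of the original bands of $V_e$ and cross each of the two vertex pieces in one arc with large complement. The surface of Stage 2, cut along $c$, arises up to isotopy by capping circles of $\bigcup_{f\in\mathcal E}(S_f\sm c)$, because $c$ merely cuts one of the filling discs into two half-discs. By Lemmas \ref{cap} and \ref{union}(ii), $\M(W\sm c)$ is generated by the groups $\M(S_f\sm c)$ for $f\in\mathcal E$ and $\M(V_f\sm c)$ for $f\notin\mathcal E$. So (a) applies again. At the end $S_1$ and $S_{-1}$ are local.

{\it Stage 4.} Each unfilled hub now contains three bands of $W$. Let $U$ be the union of these bands and the four adjacent vertex pieces. By Lemma \ref{union}(ii), $\M(U)$ is generated by the groups of three local subsurfaces. So (b) fills in the hub. After all hubs are filled we have $W=F$.

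At every step $\M(W)$ is generated by the groups of local subsurfaces, so $\pi\Phi=\mathrm{id}$. Finally, $\Phi(a_x)=A_x$ whenever $S_x$ is local.
\end{proof}

\begin{theorem}\label{main}
For all sufficiently large $g$, the group $\M(F_g^0)$ has a presentation with two generators and four relations. Every presentation of this group with $d$ generators and $r$ relations has $d\ge2$ and $r\ge d+2$.
\end{theorem}
\begin{proof}
The group is not cyclic, so $d\ge2$. Suppose $G=A/R$ with $A$ free of rank $d$. By Hopf's formula, (F1) and (F2), $R/[A,R]\cong\Z^d\oplus\Z_2^2$. This group is generated by the relators, so $r\ge d+2$.

It remains to choose $k$, $s$ and $w$ so that (\ref{pres}) presents $G$.

{\it The choice of $k$ and $w$.} The element $\kappa-1$ is a unit of $\Z_N$. Let $k$ be a positive integer inverse to it. Then $k$ is a unit and $\kappa k\equiv k+1\pmod N$. Let $w$ be a word in $\mathcal F$ representing $\Phi(h)$, with each $A_x$ replaced by $\tau^xa\tau^{-x}$.

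{\it The choice of $s$.} Form a list $s_1,\dots,s_{2l+1}$ consisting of $r_1,r_1^{-1},\dots,r_l,r_l^{-1}$ and one more copy of $r_1$. Let $R\subset\Z_p$ and $C\subset\Z_q$ be the sets of rows and columns of their letters. For $z_1,\dots,z_{2l+1}\in\Z_N$ put
$$R_i=\bigcup_{j\ne i}(z_j-z_i+R),\qquad C_i=\bigcup_{j\ne i}(z_j-z_i+C).$$
We require that $0\notin z_j+R$ and $0\notin z_j+C$ for all $j$, that the sets $R,R_1,R_2,\dots$ be pairwise disjoint, and that the same hold for $C,C_1,C_2,\dots$.

There are boundedly many conditions. Each asks a non-zero linear form in the $z_j$ to avoid $O(\log^2p)$ values modulo $p$, or $O(\log^2q)$ values modulo $q$. So all can be met once $p$ is large enough. We fix such $p$ and $q$, independently of $g$.

Put $s=\prod_j\tau^{z_j}\cdot s_j\in\ker\pi$. Its exponent sum is $2$, and all its letters $A_x$ have $x$ a unit. Write $x=\pm\kappa^j$ with $j\ge0$, and replace $A_x$ by $h^j\tau^{\pm1}a\tau^{\mp1}h^{-j}$. This is the word $s$ in (\ref{pres}).

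Let $\Gamma$ be the group presented by (\ref{pres}). The five relations hold in $G$, so there is a homomorphism $\Gamma\to G$. We compute in $\Gamma$.

{\it Step 1: commutation.} By the second and third relations, $a$ commutes with each $h^j\tau^{\pm1}a\tau^{\mp1}h^{-j}$, and hence with $s$. By the fourth, it commutes with $\tau^N$. Thus $a_x=\tau^xa\tau^{-x}$ is well defined for $x\in\Z_N$. Writing $x\equiv ky$ and using the first relation, we get
$$ha_xh^{-1}=a_{(k+1)y}=a_{\kappa x}.$$
So both substitutions above send $A_x$ to $a_x$, and $a_x$ commutes with $a_y$ whenever $x-y$ is a unit. Moreover $s=\tau^{-N}$ commutes with every $a_x$.

The $a_x$ generate a normal subgroup, which contains $h=w$. The quotient is generated by $\tau$, and there $\tau^k=\tau^{k+1}$. Hence the $a_x$ generate $\Gamma$.

{\it Step 2: every $r_j$ is central.} Say that $x$ {\it avoids} a pair of sets of rows and columns if its row is outside the first and its column is outside the second. By Step 1, $s_i$ commutes with $a_x$ if $x$ avoids $(R,C)$.

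The $i$-th factor of $s$ can be expressed through $s$ and the other factors. Translating by $-z_i$, we see that $s_i$ also commutes with $a_x$ if $x$ avoids $(R_i,C_i)$. Each $r_j$ occurs, up to inversion, at two places $i\ne i'$ in the list. By disjointness, every $x$ avoids at least one of $(R,C)$, $(R_i,C_i)$ and $(R_{i'},C_{i'})$. So $r_j$ is central.

{\it Step 3.} Let $Z$ be the central subgroup generated by the $r_j$. It contains their $Q$-translates, which are conjugates. So $A_x\mapsto a_x$ defines a surjection $\widetilde G\to\Gamma/Z$. Compose it with $\Phi$. The image of the composite contains $w=h$, and by Proposition \ref{section} it contains $a_x$ for all non-units $x$ and for $x=\pm1$. Conjugation by powers of $h$ gives all the remaining $a_x$.

Thus the composite $G\to\Gamma/Z$ is onto. It is also a section of $\Gamma/Z\to G$. Hence $\Gamma/Z\cong G$.

{\it Step 4: $Z$ is trivial.} The central extension gives an exact sequence
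$$H_2(\Gamma)\to H_2(G)\to Z\to H_1(\Gamma)\to H_1(G)\to0.$$
The pairs $(a,a_1)$ and $(a,h)$ commute in $\Gamma$. So the first map is onto, by Lemma \ref{homology}. In $H_1(\Gamma)$ the first relation kills $\tau$, the fifth makes $h$ a multiple of $a$, and the fourth gives $2a=0$. Hence $H_1(\Gamma)\to H_1(G)=\Z_2$ is an isomorphism, and $Z=1$.

Therefore (\ref{pres}) presents $G$. Using $h=w$ to eliminate $h$ leaves the two generators $\tau,a$ and four relations.
\end{proof}

\end{document}
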